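# The homotopy type of determinantal Milnor fibres and a graded Ebeling–Gusein-Zade formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ebeling and Gusein-Zade related the indices of a 1-form on an essentially isolated determinantal singularity to the Euler characteristic of its essential smoothing. We show that indices determine the whole homotopy type of the smoothing, for all matrix sizes, ranks and dimensions, whether or not the singularity is smoothable. The smoothing is a bouquet of explicit complexes of Hermitian matrices. Its integral homology is free, and we compute every Betti number. The same holds for Milnor fibres of functions with an isolated stratified critical point. The Ebeling–Gusein-Zade formula becomes the value at $q=-1$ of an identity of Poincaré polynomials.

## 1. Introduction

### 1.1 Setting

Fix $1\le k\le m\le n$ and put $a=n-m$. Let $V=\mathbb C^m$, with its standard Hermitian product and standard flag $V_0\subset\dots\subset V_m$. Let $G_j$ be the Grassmannian of $j$-planes in $V$. In $M=\operatorname{Hom}(V,\mathbb C^n)$, the stratum $\Sigma_j=\{T:\dim\ker T=j\}$ has codimension $j(j+a)$.

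Consider a holomorphic germ
$$(F,f):(\mathbb C^{N+c},0)\to(M\times\mathbb C^c,0)$$
that is transverse to all $\Sigma_j\times\{0\}$, $j\ge k$, in a punctured neighbourhood of $0$. Put
$$X_j=\{f=0,\ \dim\ker F\ge j\},\qquad d_j=N-j(j+a),\qquad X=X_k,\qquad d=d_k.$$
We assume $d\ge0$. For $c=0$, $X$ is an *essentially isolated determinantal singularity* (EIDS) of type $(m,n,m-k+1)$ in the sense of [EG].

Let $B$ be a sufficiently small closed ball about $0$. Let $(\tilde F,\tilde f)$ be a sufficiently small holomorphic perturbation that is transverse to these strata on all of $B$. It defines sets $\tilde X_j\subset B$. The set $\tilde X=\tilde X_k$ is the *essential smoothing*, or determinantal Milnor fibre. It is in general singular.

Let $\omega$ be a 1-form with an isolated zero on $X$, meaning that it has no zero on the strata of $X\setminus\{0\}$. Its Poincaré–Hopf–Nash index $\operatorname{ind}_{\rm PHN}(\omega;X_j)$ counts, with signs, the zeros of $\omega+d\lambda$ on $\tilde X_j\setminus\tilde X_{j+1}$, for a small generic linear form $\lambda$ [EG, Prop. 1]. If $d_j=0$, it is the number of points of $\tilde X_j$.

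Sums and bouquets over $j$ run over $k\le j\le m$ with $d_j\ge0$. Homology has integer coefficients. We write $\mathsf P(Y)=\sum_i\operatorname{rk}\tilde H_i(Y)\,q^i$ and $\bar\chi=\chi-1$.

### 1.2 Previous results

The main relation of Ebeling and Gusein-Zade [EG, Props. 3–5] is, in our notation,
$$\operatorname{ind}_{\rm rad}(\omega;X)+(-1)^d\bar\chi(\tilde X)=\sum_j(-1)^{a(j-k)}\binom{j-1}{k-1}\operatorname{ind}_{\rm PHN}(\omega;X_j).\tag{1}$$
Further relations between Euler characteristics, indices and Euler obstructions are given in [NOT1, GGR, FS]. Beyond Euler characteristics, the strongest general results I know of are due to Zach.

* By [Z1], $\tilde X$ is a bouquet of one generic affine section of the generic determinantal variety and of suspended complex links. The homotopy types of these pieces and a concise formula for their multiplicities are left open there; see also [FZ, §5.4].
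* By [Z2], **when $\tilde X$ is smooth**, its cohomology below the middle degree is that of a Grassmannian. This gives the Betti numbers in the smooth case. Possible torsion in the middle degree is left open, and for singular sections only the Euler characteristic is computed.

Whether the smoothing of a determinantal surface is simply connected is asked in [NOT2, §3].

### 1.3 New results

For a subspace $W\subset V$ with $\dim W\ge k$, define spaces of Hermitian operators on $V$:
$$C(W)=\{A:\ 0\le A\le1,\ \dim\ker(1-A)\ge k,\ \operatorname{im}A\subset W\},$$
$$L(W)=\{A\in C(W):\operatorname{im}A\ne W\}.$$
The set $C(W)$ is star-shaped about the orthogonal projector onto $W$. Write $C=C(V)$, $C_j=C(V_j)$ and $L_j=L(V_j)$. In particular $L_k=\emptyset$.

Let $I(W)=\{i:W\cap V_i\ne W\cap V_{i-1}\}$ be the Schubert symbol of $W$. Put
$$w_i=2i-1+a,\qquad w(I)=\sum_{i\in I}w_i,\qquad K_N=\{A\in C:\ w(I(\operatorname{im}A))\le N\}.$$

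Let $p(I)$ be the least positive integer not in $I$. Using Gaussian binomial coefficients, define
$$\nu_j(q)=q^{(j-k)(j-k+2)}\binom{j-1}{k-1}_{q^2},$$
$$\Theta_{N',N}(q)=\sum_I q^{\,w(I)-|I|(|I|+a)+(|I|-k)(|I|-k+2)}\binom{|I|-p(I)}{|I|-k}_{q^2}.$$
The last sum is over the subsets $I\subset\{1,\dots,m\}$ with
$$p(I)\le k\le|I|,\qquad w(I)\le N',\qquad N<w(I)+w_{p(I)}.$$

Finally, choose generic linear forms $\ell_1,\ell_2,\dots$. For $0\le s\le d_j$ put
$$\iota_{j,s}=\operatorname{ind}_{\rm PHN}\bigl(d\ell_{s+1};\,X_j\cap\{\ell_1=\dots=\ell_s=0\}\bigr).$$

**Theorem A.** *The integers*
$$\mu_j=\sum_{s=0}^{d_j}(-1)^s\bigl(\iota_{j,s}-b_{d_j-s}(G_j)\bigr)\tag{2}$$
*are nonnegative. With $*$ denoting the join, there is a homotopy equivalence*
$$\tilde X\ \simeq\ K_N\ \vee\ \bigvee_j\ \bigvee^{\mu_j}\ \bigl(S^{d_j}*L_j\bigr).\tag{3}$$
*The homology of $\tilde X$ is free, and*
$$\mathsf P(\tilde X)=\Theta_{N,N}(q)+\sum_j\mu_j\,q^{d_j}\nu_j(q).\tag{4}$$
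*If $d\ge2$, then $\tilde X$ is simply connected.*

**Theorem B.** *Let $d\ge1$. Let $u$ be a holomorphic germ with $u(0)=0$ such that $du$ has an isolated zero on $X$. Let $\mathcal F_u=X\cap B\cap\{u=\tau\}$, for small $\tau\ne0$, be its Milnor fibre. Then*
$$\mathcal F_u\simeq K_{N-1}\vee\bigvee_{j:\,d_j\ge1}\ \bigvee^{\mu'_j}\bigl(S^{d_j-1}*L_j\bigr),$$
*where*
$$\mu_j+\mu_j'+b_{d_j}(G_j)=\operatorname{ind}_{\rm PHN}(du;X_j).\tag{5}$$
*Moreover,*
$$q\,\mathsf P(\mathcal F_u)+\mathsf P(\tilde X)=\sum_jq^{d_j}\nu_j(q)\operatorname{ind}_{\rm PHN}(du;X_j)+(1+q)\,\Theta_{N-1,N}(q).\tag{6}$$

Since $\operatorname{ind}_{\rm rad}(du;X)=(-1)^{d-1}\bar\chi(\mathcal F_u)$ by [EG2], setting $q=-1$ in (6) gives (1) for $\omega=du$. This is equivalent to (1) for all $\omega$. Indeed, by [EG2] and conservation of number, each side of (1) is the same combination of Euler obstructions of $\omega$, plus a term independent of $\omega$.

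**Sources of the method.** Section 2 uses Levi-form arguments in the style of Hamm [H]; see [D] for a projective analogue. Lemma 1 is an elementary form of the irreducibility of the characteristic cycle in [Zh]. The space $E$ in Section 4 is a version of Vassiliev's conical resolution [V, §16]. The Gaussian coefficients in $\nu_j$ also occur in the local cohomology computations of [RW].

## 2. Morse theory on the resolutions

Let $R_j=\{(T,W)\in M\times G_j:TW=0\}$, a vector bundle over $G_j$. The projection $\pi:R_j\to M$ is $GL(V)\times GL_n$-equivariant. So over $T\in\Sigma_i$, the image of $d\pi$ contains the tangent space of $\Sigma_i$. Hence a map transverse to all $\Sigma_i\times\{0\}$, $i\ge j$, is transverse to $(\pi,0)$. In particular,
$$Z_j=\{(x,W)\in B\times G_j:\ \tilde f(x)=0,\ \tilde F(x)W=0\}$$
is a compact complex manifold with boundary, of dimension $d_j$. It is empty if $d_j<0$.

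**Lemma 1.** *Let $O\subset\mathbb C^l$ be open, and let $(H,H'):O\to M\times\mathbb C^c$ be holomorphic and transverse to all $\Sigma_i\times\{0\}$, $i\ge j$. Put*
$$Z=\{(x,W)\in O\times G_j:H'(x)=0,\ H(x)W=0\}.$$
*Let $g$ be a smooth real function on $O$. For almost every complex linear form $\lambda$, all critical points of $g+\operatorname{Re}\lambda$ on $Z$ are nondegenerate and satisfy $\dim\ker H(x)=j$. At such points $Z\to O$ is an immersion.*

*Proof.* Let $O_i$ be the preimage of $\Sigma_i\times\{0\}$. Over $O_j$, the map $Z\to O$ is an isomorphism onto the submanifold $O_j$. There, nondegeneracy for almost all $\lambda$ is the usual consequence of Sard's theorem.

Let $i>j$, $x\in O_i$ and $T=H(x)$. Under the trace pairing, the conormal space of $\Sigma_i$ at $T$ is $\operatorname{Hom}(\operatorname{coker}T,\ker T)$. By transversality, pullback identifies $\operatorname{Hom}(\operatorname{coker}T,\ker T)\oplus(\mathbb C^c)^*$ with the conormal space of $O_i$ at $x$.

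A covector annihilating the image of $T_{(x,W)}Z$ is the pullback of a pair $(\xi,\zeta)$ in which $\xi$ annihilates the image of $d\pi$. Such a $\xi$ is conormal to $\Sigma_i$. It also annihilates every $T'$ with $T'W=0$, so $\operatorname{im}\xi\subset W$ and $\operatorname{rk}\xi\le j$. But a general element of $\operatorname{Hom}(\operatorname{coker}T,\ker T)$ has rank $i>j$, since $\dim\operatorname{coker}T=i+a$.

Thus these covectors $(x,\theta)$ lie in an analytic subset of the conormal bundle of $O_i$ of dimension less than $l$. Its image under $(x,\theta)\mapsto\theta-2\partial g(x)$ has measure zero. For $\lambda$ outside this image there is no critical point over $O_i$. ∎

Let $\rho=|x|^2$. On a manifold whose boundary is a regular maximal level of $\rho$, call a function $h$ *outward* at a boundary point if $dh$ is not a nonpositive multiple of $d\rho$ there. At such a point some inward vector decreases $h$. So if $h$ is proper and outward along the boundary, it has a descending gradient-like field pointing inward. Ordinary Morse theory then applies, and only interior critical points contribute cells.

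**Proposition 2.** *Suppose $d_j\ge0$.*

1. *$Z_j$ has the homotopy type of a finite complex of dimension at most $d_j$.*
2. *The projection $Z_j\to G_j$ is $d_j$-connected: it is bijective on $\pi_i$ for $i<d_j$ and surjective for $i=d_j$.*
3. *For $u$ as in Theorem B, let $Z'_j$ be the manifold associated with $(F,(f,u))$. Then*
$$\chi(Z_j)-\chi(Z'_j)=(-1)^{d_j}\operatorname{ind}_{\rm PHN}(du;X_j).$$

*Proof.* First, the diffeomorphism type of $Z_j$ does not depend on the perturbation. Join two perturbations by a complex line, and restrict to its convex open subset of small perturbations. The equations of $Z_j$ remain transverse along the boundary. The parameters for which transversality fails in the interior form a proper analytic subset, by the proper mapping theorem. Ehresmann's theorem applies along a path avoiding them.

(1) Apply Lemma 1 to $\rho$, with $\lambda$ small. The function $\rho+\operatorname{Re}\lambda$ is outward. Its Levi form is positive definite at each critical point, so all Morse indices are at most $d_j$.

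(2) On $\mathcal R=B\times R_j$ define the proper maps
$$\psi(x,T,W)=(T-F(x),f(x)),\qquad\tilde\psi(x,T,W)=(T-\tilde F(x),\tilde f(x)).$$
Put $g=|\psi|^2$ and $\tilde g=|\tilde\psi|^2$. We have $\tilde\psi^{-1}(0)\cong Z_j$ and $\dim\mathcal R=d_j+mn+c$. The projection $\mathcal R\to G_j$ is a homotopy equivalence. It therefore suffices to build $\mathcal R$ from $Z_j$ with cells of dimension greater than $d_j$.

*The boundary.* We claim that, for $B$ small, $g$ is outward wherever $g>0$. Otherwise there are points with $0\ne x\to0$, $g>0$ and $dg=-s\,d\rho$ for some $s\ge0$. At these points $T$ is the orthogonal projection of $F(x)$ to the fibre of $R_j$, so $T\to0$. They thus accumulate at a point where $g=\rho=0$. The curve selection lemma gives an analytic arc of such points starting there. Along it both $g$ and $\rho$ have positive derivative for small positive parameter. This contradicts $dg=-s\,d\rho$.

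The sphere $\partial B$ is transverse to the strata of $X$, so $\psi|_{\partial\mathcal R}$ is a submersion near its zero set. It follows that $\tilde g$ is also outward wherever it is positive. Near the zero set of $\psi$, this holds because $\tilde\psi|_{\partial\mathcal R}$ is still a submersion. For large $|T|$, the fibre derivative of $\tilde g$ is nonzero. On the remaining compact set it holds by continuity.

*The interior.* Choose $\delta>0$ so that $\tilde\psi$ is a trivial fibration over the ball $\{|y|^2\le3\delta\}$. Then $\{\tilde g\le\delta\}$ deformation retracts to $Z_j$. The critical points of $\tilde g$ with positive value form a compact subset of the interior of $\mathcal R$. Choose a smooth function $\beta$ equal to $1$ near this set, with compact support in $\{\tilde g>2\delta\}\setminus\partial\mathcal R$. Set
$$h=\tilde g\,e^{\beta\varphi},\qquad\varphi=\operatorname{Re}\lambda(x,T)-\eta\,(|x|^2+|T|^2),$$
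with $\eta>0$ and $\lambda$ small. Then $\{h\le\delta\}=\{\tilde g\le\delta\}$, and $h=\tilde g$ near the boundary. Every critical point with $h>0$ has a neighbourhood on which $\log h=\log\tilde g+\varphi$.

Apply Lemma 1 to the projection to $M$ of the open set $\{\tilde g>0\}\subset\operatorname{int}B\times M$. For generic $\lambda$, these critical points are nondegenerate, and $\mathcal R\to B\times M$ is an immersion at each of them. So the Levi form of $\varphi$ is negative definite there.

The Levi form of $\log\tilde g$ is the pullback of the Fubini–Study form under $[\tilde\psi]$, a map to $\mathbb P^{mn+c-1}$. It vanishes on a complex subspace of dimension at least $d_j+1$. On that subspace the Levi form of $\log h$ is negative definite. Hence each Morse index is at least $d_j+1$, as required.

(3) Take $\tilde u=u+\lambda-\tau$ with $\lambda$ and $\tau$ small and generic. Then $Z'_j=Z_j\cap\{\tilde u=0\}$. By Lemma 1, $\tilde u$ has exactly $\operatorname{ind}_{\rm PHN}(du;X_j)$ critical points on $Z_j$, all nondegenerate. They are the critical points of $|\tilde u|^2$ off $Z'_j$, and each has Morse index $d_j$.

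Consider the unperturbed manifold $\{(x,W):x\ne0,\ f(x)=0,\ F(x)W=0\}$. On it, $|u|^2$ is outward where positive, by the same curve selection argument. Also, $u$ restricted to its boundary is a submersion along $u=0$. As in (2), these two facts imply that $|\tilde u|^2$ is outward on $Z_j$ where positive. Morse theory gives the formula. ∎

The Schubert cell of $I$ in $G_j$ has real dimension $w(I)-j(j+a)$. So the $d_j$-skeleton of $G_j$ is
$$G_j^{(d_j)}=\{W:w(I(W))\le N\}.$$
Its homology is $H_{\le d_j}(G_j)$. Proposition 2 gives an exact sequence
$$0\to\Lambda_j\to H_*(Z_j)\to H_*(G_j^{(d_j)})\to0,\tag{7}$$
where $\Lambda_j$ is free and concentrated in degree $d_j$.

From now on, *define* $\mu_j=\operatorname{rk}\Lambda_j$. Define $\mu'_j$ in the same way from $Z'_j$, with $\mu'_j=0$ if $d_j=0$. Then
$$\chi(Z_j)=\sum_{i\le d_j}b_i(G_j)+(-1)^{d_j}\mu_j.\tag{8}$$
The odd Betti numbers of $G_j$ vanish, so Proposition 2(3) gives (5). Apply (5) successively to $\ell_1,\dots,\ell_{d_j}$, and then (8) in dimension zero. This gives (2).

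## 3. The complexes $K_N$ and $L_j$

**Proposition 3.** *Let $N\ge k(k+a)$.*

1. *$K_N$ is a simply connected finite CW complex with free homology, and $\mathsf P(K_N)=\Theta_{N,N}$.*
2. *If $N>k(k+a)$, the image of $\tilde H_*(K_{N-1})\to\tilde H_*(K_N)$ has Poincaré polynomial $\Theta_{N-1,N}$.*
3. *The group $\mathsf N_j=H_*(C_j,L_j)$ is free, with Poincaré polynomial $\nu_j$. For $j>k$, the space $L_j$ is nonempty and connected.*

*Proof. Cells.* Let $\mathcal H=\{A:0\le A\le1\}$. To $A\in\mathcal H$ assign a word $v\in\{0,\star,1\}^m$ as follows. Put $1$ at the positions in $I(\ker(1-A))$, put $\star$ at the other positions in $I(\operatorname{im}A)$, and put $0$ elsewhere. Order the letters by $0<\star<1$.

Let $e_v$ be the set of operators with word $v$, and let $r$ be the number of stars. Then $e_v$ fibres over a Schubert cell of flags $U\subset W$. The fibre is the open convex set of operators $0<A<1$ on $W\cap U^\perp$. Thus $e_v$ is a cell, with
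$$\dim e_v=r^2+2\,\#\{i<i':v_i<v_{i'}\}.\tag{9}$$
To obtain a characteristic map, pull back the bundle with closed fibres $\{0\le A\le1\}$ along a characteristic map of the Schubert cell.

The word of a point in the closure of $e_v$ arises in two steps. First, the flag may move to a smaller Schubert cell, which lowers (9) by at least $2$. Second, some stars may change to $0$ or $1$. By (9):

* changing a star to $0$ lowers the dimension by $1+2\,\#\{\text{earlier letters different from }1\}$;
* changing a star to $1$ lowers it by $1+2\,\#\{\text{later letters different from }0\}$.

So the cells form a CW structure on $\mathcal H$. The two steps never increase the weight or decrease the number of ones, so $K_N$ is a subcomplex. Moreover, the cellular boundary of $e_v$ involves at most two cells:

* if the first letter different from $1$ is a star, the cell obtained by changing it to $0$;
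* if the last letter different from $0$ is a star, the cell obtained by changing it to $1$.

*Splitting the chain complex.* The words $1^s0^{m-s}$ and $1^s{\star}\,0^{m-s-1}$ form a path. Its intersection with $K_N$ is a nonempty subpath. Every other word has dimension at least $2$, so $K_N$ is simply connected.

Each of the other words is uniquely of the form
$$[\alpha\beta]=1^{p-1}\,\alpha\,z\,\beta\,0^s,\qquad\alpha\in\{0,\star\},\quad\beta\in\{\star,1\},$$
where $z$ is an arbitrary word. Fixing $p,z,s$ gives a block of four words. By the description of the boundary, the cellular complex of $\mathcal H$ is the direct sum of the path and the blocks.

Fix a block. Let $I$ be the set of nonzero positions of $[01]$, and let $l$ be its number of ones. Replacing $\alpha=0$ by $\star$ adds $w_p$ to the weight. Replacing $\beta=1$ by $\star$ removes a one. So the part of the block lying in $K_N$ is one of
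$$\emptyset,\qquad\{[01]\},\qquad\{[01],[{\star}1]\},\qquad\{[01],[0{\star}]\},\qquad\text{the whole block}.$$

The last three are also the parts of the block lying in the subcomplexes $\{\dim\ker(1-A)\ge l\}$, $\{\operatorname{rk}A\le|I|\}$ and $\mathcal H$, respectively. These subcomplexes are star-shaped. A direct summand of their chain complexes that lies in positive degrees is therefore acyclic.

Hence $\tilde H_*(K_N)$ is free on the words $[01]$ with
$$l=k,\qquad w(I)\le N<w(I)+w_p.$$
Under $K_{N-1}\subset K_N$, a generator survives exactly when it satisfies this condition for both $N-1$ and $N$.

*Counting.* Fix $I$, and put $j=|I|$, $r=j-k$ and $p=p(I)$. The positions of $I$ after $p$ carry a word of length $j-p+1$ in $\{\star,1\}$, with $r$ stars, ending in $1$. This requires $p\le k\le j$.

In (9), the pairs whose first letter is $0$ contribute $w(I)-j(j+a)$. The pairs formed by a star and the last $1$ contribute $2r$. The remaining pairs, summed over all arrangements, give the factor $\binom{j-p}{r}_{q^2}$. This proves (1) and (2).

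Statement (3) is trivial for $j=k$. For $r=j-k>0$, the space $L_j$ is the complex $K_N$ for the parameters $m=j$, $a=0$, $N=j^2-1$. The contributing sets are $\{1,\dots,j\}\setminus\{p\}$ with $p\le k$. Putting $s=k-p$ and using the $q$-Pascal rule, we get
$$\mathsf P(L_j)=q^{r^2+2r-1}\sum_{s=0}^{k-1}q^{2s}\binom{r-1+s}{r-1}_{q^2}=q^{r^2+2r-1}\binom{j-1}{r}_{q^2}.$$
Since $C_j$ is contractible, (3) follows. ∎

## 4. Proof of Theorem A

Write $K=K_N$. If $d\le1$, only $j=k$ occurs, $K$ is a point, and $\tilde X=Z_k$. By Proposition 2, $\tilde X$ is a nonempty finite set or has the homotopy type of a connected graph. This proves the theorem in that case. Assume from now on that $d\ge2$.

### Step 1. A conical resolution

Put
$$E=\{(x,A)\in\tilde X\times C:\ \tilde F(x)A=0\}.$$
Both $E$ and $\tilde X$ are compact semianalytic sets, hence polyhedra.

We use Smale's theorem [Sm] in the following form. Take a surjection of connected compact polyhedra whose fibres are polyhedra. If the fibres are connected, the map is surjective on $\pi_1$. If they are contractible, it is a homotopy equivalence.

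By Proposition 2, $Z_k$ is simply connected. The fibres of $Z_k\to\tilde X$ are Grassmannians, so $\tilde X$ is simply connected. The fibres $C(\ker\tilde F(x))$ of $E\to\tilde X$ are star-shaped, so $E\simeq\tilde X$.

### Step 2. Nested homotopy fibres

Let $\Gamma$ be the contractible group of paths $\gamma:[0,1]\to U(m)$ with $\gamma(0)=1$, under pointwise multiplication. For $\dim W\ge k$ put
$$\Phi(W)=\{(x,\gamma)\in\tilde X\times\Gamma:\ \tilde F(x)\gamma(1)W=0\}.$$
These spaces are nested: $W'\subset W$ implies $\Phi(W)\subset\Phi(W')$.

Let $\hat Z_j=\{(x,\gamma,W):W\in G_j,\ (x,\gamma)\in\Phi(W)\}$. The projection $\hat Z_j\to G_j$ is a fibre bundle. Indeed, near $W_0$ choose $\gamma_W\in\Gamma$ continuously with $\gamma_W(1)W=W_0$. Then $(x,\gamma)\mapsto(x,\gamma\gamma_W)$ identifies $\Phi(W_0)$ with $\Phi(W)$.

The map $(x,\gamma,W)\mapsto((x,\gamma(1)W),\gamma)$ is a homeomorphism $\hat Z_j\cong Z_j\times\Gamma$. Under it, the bundle projection is homotopic to the composite $Z_j\times\Gamma\to Z_j\to G_j$. By Proposition 2, if $d_j\ge0$, then
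$$\Phi(W)\text{ is nonempty and }(d_j-1)\text{-connected for every }W\in G_j.\tag{10}$$

For a map $\sigma:S^{d_j}\to\Phi(V_j)$, $z\mapsto(x_z,\gamma_z)$, define $\bar\sigma:S^{d_j}\to Z_j$ by $\bar\sigma(z)=(x_z,\gamma_z(1)V_j)$.

We claim that $\Lambda_j$ has a basis of classes $\bar\sigma_*[S^{d_j}]$, where $[S^{d_j}]$ generates reduced homology. By homotopy lifting, it suffices to represent a basis by spheres in $Z_j$ that are null-homotopic in $G_j$.

* If $d_j=0$, use differences of points.
* If $d_j=1$, use loops. Here $Z_j$ is connected and $G_j$ is simply connected.
* If $d_j\ge2$, use the relative Hurewicz theorem for the mapping cylinder: $\pi_{d_j+1}(G_j,Z_j)\cong H_{d_j+1}(G_j,Z_j)$, and this group surjects onto $\Lambda_j$.

Fix maps $\sigma_{j,1},\dots,\sigma_{j,\mu_j}$ giving such a basis.

### Step 3. A selection lemma

Write $U(A)=\ker(1-A)$. Let $Q\subset\mathbb R^l\times C$ be compact and semialgebraic. A *selection* on a subset of $Q$ is a continuous map $s$ to $\tilde X\times\Gamma$ such that $s(z,A)\in\Phi(U(A))$.

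**Lemma 4.** *Let $Q_0\subset Q$ be closed and semialgebraic. Suppose that, for every $i\ge k$, the set*
$$\{(z,A)\in Q\setminus Q_0:\dim U(A)=i\}$$
*is empty or has real dimension at most $d_i$. Then every selection on $Q_0$ extends to $Q$.*

*Proof.* We extend over the closed sets $Q^i=Q_0\cup\{\dim U(A)\ge i\}$ by descending induction, starting with $Q^{m+1}=Q_0$. Suppose $s$ is defined on $Q^{i+1}$, and that $Q^i\ne Q^{i+1}$. Put
$$\hat Q=\{(z,A,W)\in Q\times G_i:\ W\subset U(A)\},$$
and let $\hat Q'$ be its part over $Q^{i+1}$.

Because the spaces $\Phi$ are nested, $(z,A,W)\mapsto(s(z,A),W)$ lifts the projection $\hat Q'\to G_i$ to $\hat Z_i$. Triangulate the compact semialgebraic pair $(\hat Q,\hat Q')$. The simplices outside $\hat Q'$ have dimension at most $d_i$. By (10), the lift extends to $\hat Q$.

The first component of the extension is constant on the fibres of $\hat Q\to Q$: over $Q^{i+1}$ it equals $s$, and all other nonempty fibres are points. By compactness it descends to a continuous map on $\{\dim U(A)\ge i\}$. This map is a selection and agrees with $s$ on the overlap with $Q^{i+1}$. ∎

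### Step 4. Mapping the summands to $E$

The Hermitian operators on $\mathbb C^j$ with $\dim U(A)=i$ form a manifold of dimension $j^2-i^2$. The singular ones among them form a subset of smaller dimension. Also, for $i\le j$,
$$d_j+j^2-i^2=d_i-a(j-i)\le d_i.\tag{11}$$

We apply Lemma 4 in two situations.

**(a)** Take $Q=K$ and $Q_0=\emptyset$. An operator of rank $j$ in $K$ has its image in $G_j^{(d_j)}$. So (11) gives the hypothesis of the lemma.

**(b)** For each $\sigma=\sigma_{j,b}$, take
$$Q=J_j:=(S^{d_j}\times C_j)\cup(D^{d_j+1}\times L_j),\qquad Q_0=S^{d_j}\times C_j.$$
Since $C_j$ is contractible, $J_j\simeq S^{d_j}*L_j$. On $Q_0$ put $s(z,A)=\sigma(z)$. This is a selection because $U(A)\subset V_j$. The part of $Q\setminus Q_0$ with $\dim U(A)=i$ has dimension at most $(d_j+1)+(j^2-i^2-1)$. So (11) applies again.

Let $\phi_+(t)=\min(2t,1)$ and $\phi_-(t)=\max(2t-1,0)$, applied to operators by functional calculus. Both preserve $C$. The map $\phi_+$ preserves images, so it preserves each set $Q$ above. Furthermore,
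$$\operatorname{im}\phi_-(A)\subset U(\phi_+(A))\subset\operatorname{im}A.$$
In both situations we can therefore define $\Psi:Q\to E$ by
$$\Psi(z,A)=\bigl(x,\ \gamma(1)\phi_-(A)\gamma(1)^{-1}\bigr),\qquad\text{where }(x,\gamma)=s(z,\phi_+(A)).$$
Its second component is homotopic to $(z,A)\mapsto A$ through
$$\gamma(t)\bigl((1-t)A+t\phi_-(A)\bigr)\gamma(t)^{-1},\qquad0\le t\le1.\tag{12}$$
This homotopy stays in $C$, and its rank never exceeds that of $A$.

### Step 5. Homology

Filter $C$, $K$ and $E$ by the closed subsets $C^{\le j}$, $K^{\le j}$, $E^{\le j}$ on which $\operatorname{rk}A\le j$. The map in (a) preserves the filtration. The maps in (b) send $J_j$ into $E^{\le j}$, and $D^{d_j+1}\times L_j$ into $E^{\le j-1}$.

The pairs $(C(W),L(W))$ form a bundle of pairs over $G_j$. For a space $Y$ over $G_j$, let $h_*(Y)$ be the homology of the pulled-back pair.

By Proposition 3, $\mathsf N_j$ is free and lies in degrees of a single parity. The base $G_j$ is simply connected and has only even cohomology. So the cohomology Serre spectral sequence of this bundle of pairs degenerates, and a basis of $H^*(C_j,L_j)$ extends to global classes. Fix such classes. By the Leray–Hirsch theorem [Sp, Thm. 5.7.9], cap product with them gives isomorphisms
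$$h_*(Y)\cong H_*(Y)\otimes\mathsf N_j,\tag{13}$$
natural for maps over $G_j$.

An operator of rank $j$ determines its image $W$. Forgetting $W$ therefore gives relative homeomorphisms of compact polyhedral pairs, and hence
$$H_*(E^{\le j},E^{\le j-1})=h_*(Z_j),\qquad H_*(C^{\le j},C^{\le j-1})=h_*(G_j),$$
$$H_*(K^{\le j},K^{\le j-1})=h_*(G_j^{(d_j)})\subset h_*(G_j).$$
By (7) and (13), the projection $E\to C$ induces an exact sequence
$$0\to\Lambda_j\otimes\mathsf N_j\to H_*(E^{\le j},E^{\le j-1})\to H_*(K^{\le j},K^{\le j-1})\to0.\tag{14}$$
By (12), the map $\Psi:K\to E$ splits this sequence.

Now consider the map $\Psi:J_j\to E$ associated with $\sigma$. The natural map
$$\tilde H_*(J_j)\to H_*(J_j,D^{d_j+1}\times L_j)=H_*(S^{d_j})\otimes\mathsf N_j$$
is an isomorphism onto $[S^{d_j}]\otimes\mathsf N_j$. This follows from the Künneth formula for $(D^{d_j+1},S^{d_j})\times(C_j,L_j)$, whose total space is contractible and whose subspace is $J_j$.

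On $S^{d_j}\times(C_j,L_j)$, the map $\Psi$ factors through the bundle of pairs over $Z_j$, as
$$(z,A)\mapsto\bigl(\bar\sigma(z),\ \gamma_z(1)\phi_-(A)\gamma_z(1)^{-1}\bigr).$$
Compose this with the map to the bundle over $G_j$. The homotopy (12), taken over the base point $\gamma_z(t)V_j$, deforms the composite to $(z,A)\mapsto(V_j,A)$. So the Leray–Hirsch classes pull back to the fibre classes. Under (13), the induced map is therefore $\bar\sigma_*\otimes1$, up to signs.

It follows that the $\mu_j$ maps $J_j\to E$ together send $\tilde H_*(J_j)^{\oplus\mu_j}$ isomorphically onto the kernel in (14). Hence
$$H_*(K^{\le j},K^{\le j-1})\oplus\tilde H_*(J_j)^{\oplus\mu_j}\longrightarrow H_*(E^{\le j},E^{\le j-1})$$
is an isomorphism. By the five lemma and induction on $j$, so is
$$H_*(K^{\le j})\oplus\bigoplus_{i\le j}\tilde H_*(J_i)^{\oplus\mu_i}\longrightarrow H_*(E^{\le j}).$$
The comparison diagram commutes because classes from $\tilde H_*(J_j)$ are absolute classes in $E^{\le j}$, so the connecting map kills them. If $d_j<0$, neither $K$ nor $E$ has points of rank $j$. The induction thus reaches all of $K$ and $E$.

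### Step 6. Conclusion

Since $E$ is connected, the maps $\Psi$ can be homotoped to agree on base points. They then define a homology isomorphism
$$K\vee\bigvee_j\bigvee^{\mu_j}J_j\longrightarrow E.$$

The target is simply connected by Step 1. So is every summand of the source. For $K$ this is Proposition 3. The summand $J_k$ is $S^d$, with $d\ge2$. For $j>k$, the summand $J_j$ is the join of a nonempty space with a connected one.

Whitehead's theorem now gives (3). Freeness of the homology and formula (4) follow from Proposition 3. Formula (2) was proved in Section 2. ∎

## 5. Proof of Theorem B

The germ $(F,(f,u))$ satisfies the hypotheses of §1.1, with $N-1$ in place of $N$. The Milnor fibre $\mathcal F_u$ is its essential smoothing for the perturbation $(F,(f,u-\tau))$. Theorem A and (5) give its homotopy type.

The set $K_N\setminus K_{N-1}$ is a disjoint union of relatively open and closed pieces $\mathbb R^{d_j}\times(C_j\setminus L_j)$. There is one piece for each $I$ with $|I|=j\ge k$ and $w(I)=N$, and there are $b_{d_j}(G_j)$ such sets of size $j$. Hence $H_*(K_N,K_{N-1})$ has Poincaré polynomial $\sum_jb_{d_j}(G_j)q^{d_j}\nu_j$.

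The exact sequence of this pair and Proposition 3(2) give
$$\mathsf P(K_N)+q\,\mathsf P(K_{N-1})=\sum_jb_{d_j}(G_j)\,q^{d_j}\nu_j+(1+q)\,\Theta_{N-1,N}.$$
Add $\sum_j(\mu_j+\mu'_j)q^{d_j}\nu_j$ to both sides. By (4) and (5), the result is (6). ∎

## 6. Consequences

**Smoothable singularities.** If $k=m$ or $N<(k+1)(k+1+a)$, only $j=k$ occurs, and
$$\tilde X\simeq G_k^{(d)}\vee\bigvee^{\mu_k}S^d.$$
This excludes the torsion left open in [Z2].

The condition always holds for $d=2$, and then $G_k^{(2)}$ is a point or $S^2$. So the essential smoothing of a two-dimensional EIDS is a bouquet of $2$-spheres. This answers the question in [NOT2, §3].

**Complex links of every codimension.** Let $H\subset M$ be a generic affine subspace of dimension $N$, with $k(k+a)\le N<mn$. By homogeneity, $H\cap\overline{\Sigma}_k$ has the homotopy type of the essential smoothing of a generic linear germ. Thus (3) determines all the building blocks left open in [Z1].

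Here the numbers $\mu_j$ can also be found by Schubert calculus. Let $\mathcal S$ be the tautological bundle on $G_j$, and put $\mathcal E=(\mathcal O(1)\boxtimes\mathcal S^*)^{\oplus n}$ on $\mathbb P^N\times G_j$. The interior of $Z_j$ is diffeomorphic to the zero locus of a generic section of $\mathcal E$, minus its smooth divisor at infinity. So $\mu_j$ is given by (8) and
$$\chi(Z_j)=\int_{\mathbb P^N\times G_j}\frac{(1+\mathbf c_1(\mathcal O(1)))^N\,\mathbf c(TG_j)\,\mathbf c_{\rm top}(\mathcal E)}{\mathbf c(\mathcal E)}.$$

If $H$ is a hyperplane and $j<m$, this affine zero locus is an affine-space bundle over $G_j$. All $\mu_j$ then vanish, and $K_{mn-1}=L_m$. Hence the complex link of $\overline{\Sigma}_k$ is homotopy equivalent to $L_m$. Via $A\mapsto(1-A)/\operatorname{tr}(1-A)$, this is the space of positive semidefinite Hermitian $m\times m$ matrices of trace $1$ and rank at most $m-k$. Taking Euler characteristics recovers [EG, Prop. 3].

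**Maximal minors.** For $k=1$ and $j\ge2$, the space $L_j$ is simply connected with the homology of $S^{j^2-2}$. So
$$\tilde X\simeq K_N\vee\bigvee_j\bigvee^{\mu_j}S^{N-aj-1}.$$
For example, take $3\times n$ matrices with $n\ge5$. The weights are $n-2$, $n$ and $n+2$, and $K_N$ has the following homotopy type.

| Range of $N$ | $K_N$ |
|---|---|
| $n-2,\ n-1$ | point |
| $n,\ n+1$ | $S^2$ |
| $n+2\le N\le2n-3$ | $\mathbb{CP}^2$ |
| $2n-2,\ 2n-1$ | $S^4$ |
| $2n,\ 2n+1$ | point |
| $2n+2\le N\le3n-1$ | $S^7$ |
| $N\ge3n$ | point |

In the last four rows the essential smoothing is singular.
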